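\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\VCSP}{\mathrm{VCSP}}

\begin{document}

\title{A Flow Algorithm for Almost All Tractable\\ Finite-Valued CSPs and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-valued CSP is the problem of minimizing a sum of functions taken from a fixed language.
Thapper and \v{Z}ivn\'y proved that every such problem is NP-hard or solvable by linear programming.
We show that, on every finite domain and for all languages outside a closed set of measure zero,
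the linear program can be replaced by polylogarithmically many minimum-cost flow computations.
Thus almost every finite-valued CSP is either NP-hard or solvable in almost-linear time.
The proof rests on a new kind of dual solution, which keeps a margin on each pair of tuples violating submodularity.
As an application, we minimize sums of strictly submodular functions on any fixed modular semilattice or lattice in almost-linear time,
and obtain a compact representation of all minimizers within the same bound.
The exceptional languages, among them the one for minimum $0$-extension on a diamond, are not covered.
\end{abstract}

\section{Introduction}

One flow computation finds a minimum $s$-$t$ cut.
It also gives a compact representation of all minimum cuts, as the closed sets of the residual graph~\cite{PQ}.
Minimum-cost flows can now be computed in almost-linear time~\cite{Chen}, even deterministically~\cite{Brand},
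and a recent preprint of Wice~\cite{Wice} gives a randomized near-linear bound.
So both tasks take little more time than reading the input.

This paper asks how much of discrete optimization shares this behavior.
A natural setting is the {\em finite-valued constraint satisfaction problem} $\VCSP(\Gamma)$.
Here a {\em language} $\Gamma$ is a finite list of rational-valued functions on a finite domain,
and the task is to minimize a weighted sum of $m$ terms taken from $\Gamma$.
Some earlier results are as follows.

{\em Polynomial solvability} is completely understood.
Thapper and \v{Z}ivn\'y~\cite{TZ} proved that $\VCSP(\Gamma)$ is either NP-hard or solved by the basic LP relaxation~\cite{KTZ}.
The tractable side contains submodular functions on all finite lattices and on the {\em modular semilattices} of Hirai's theory~\cite{Hirai}.
For the latter, Hirai and Nakashima~\cite{HN} represented the minimizer set by a {\em PPIP},
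a poset with inconsistency and collinearity relations.
They construct it from a quadratic number of linear programs.
For an arbitrary tractable language, the best bound that we know for finding even one minimizer comes from general LP solvers,
which take matrix multiplication time~\cite{CLS}.

{\em Flow algorithms} are known for particular classes.
Binary submodular functions on a chain are cut functions~\cite{Ishikawa,SF}, and so, after a doubling of variables, are the basic $k$-submodular functions~\cite{IWY}.
Not every submodular set function of arity four is expressible by cuts~\cite{ZCJ}.
Nevertheless Axiotis, Karczmarz, Mukherjee, Sankowski, and Vladu~\cite{Axiotis} minimized sums of submodular set functions of bounded arity by polylogarithmically many flows.
They repeatedly approximate the residual terms by cut functions, using a construction of Devanur et al.~\cite{Devanur}.
This method needs the residual terms to stay submodular.
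That fails on a non-distributive lattice, where subtracting a function of one variable can destroy submodularity.

Our goal is a flow algorithm that does not depend on any particular kind of submodularity.
We obtain one for all tractable languages outside a set of measure zero.
We do not obtain one for all tractable languages; see Section~\ref{sec:limits}.
The results and the organization are as follows.

\paragraph{Section 2:}
We order the domain linearly and introduce {\em certificates with a margin}.
These are dual solutions of the basic LP relaxation in which no two nearly tight tuples violate submodularity.
If an optimal certificate with margin $\delta$ exists,
then $O(\delta^{-2})$ times polylogarithmically many flows yield all minimizers (Theorem~\ref{thm:flow}).
The algorithm combines the cut approximation of~\cite{Axiotis,Devanur} with exponential penalties, as used for fractional packing~\cite{PST}.

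\paragraph{Section 3:}
We prove that a suitable strict convexity forces such a certificate to exist (Theorem~\ref{thm:strict}).
The proof is a quantitative version of the repeated averaging by a fractional polymorphism used in~\cite{KTZ,TZ}.

\paragraph{Section 4:}
We show that almost every tractable language has this strict convexity, for a linear order determined by the language.
This gives the main result (Theorem~\ref{thm:main}):
outside a closed set of measure zero, $\VCSP(\Gamma)$ is NP-hard or solvable in deterministic time $m^{1+o(1)}$ for polynomially bounded weights.

\paragraph{Section 5:}
We apply the results to strictly submodular functions on modular semilattices and lattices.
For them a minimizer and the PPIP of the minimizer set are computed in almost-linear time (Theorem~\ref{thm:semilattice}).

\paragraph{Notation}
The domain $D$ has $k \ge 2$ elements, and all arities are at most $r$.
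Both $k$ and $r$ are constants.
When $D$ is linearly ordered, we identify it with $\{1,\dots,k\}$ and write $s \sqcap t$ and $s \sqcup t$ for the componentwise minimum and maximum of tuples.
For a function $g$ and a probability distribution $\mu$, the expectation of $g$ is denoted by $g(\mu)$.
A term $c$ has arity $r_c$, its $i$-th variable is $c[i]$, and $x_c := (x_{c[1]},\dots,x_{c[r_c]})$.
Repeated variables are allowed.
We put $N := r(k-1)+2$ and $B := 3N$.

\section{Certificates with a margin}\label{sec:2}

In this section $D$ is linearly ordered.
Section~\ref{sec:2.1} defines certificates and states the algorithmic result.
Section~\ref{sec:2.2} builds a network from a certificate, and Section~\ref{sec:2.3} gives the proof.

\subsection{Certificates}\label{sec:2.1}
Consider an instance
\[
f(x) = \sum_{c \in C} f_c(x_c) \qquad (x \in D^V)
\]
with $m$ terms, in which every variable occurs.
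Each $f_c$ is integer-valued and comes with an integer {\em scale} $w_c \geq 1$ such that $|f_c| \le w_c \le W$.
A pair $\{s,t\}$ of tuples is {\em violating} for $c$ if
\[
f_c(s)+f_c(t) < f_c(s \sqcap t)+f_c(s \sqcup t).
\]
A unary term has no violating pair.

Let $P_c := \{\top\} \cup \{(i,a) \mid 1 \le i \le r_c,\ 2 \le a \le k\}$ and $Q_c := P_c \cup \{\bot\}$, so that $|Q_c| \le N$.
Define $z_\top(t) := 1$ and $z_\bot(t) := 0$.
Let $z_{(i,a)}(t)$ be $1$ if $t_i \ge a$, and $0$ otherwise.
Each $z_p$ turns $\sqcap$ into $\min$ and $\sqcup$ into $\max$.
For a real vector $\lambda = (\lambda_{c,p})_{c \in C,\, p \in P_c}$, put
\[
\lambda_c(t) := \sum_{p \in P_c} \lambda_{c,p} z_p(t), \qquad
g_c := f_c - \lambda_c, \qquad
\val(\lambda) := \sum_{c} \lambda_{c,\top}.
\]

\begin{defn}
The vector $\lambda$ is a {\em certificate} if the following conditions hold:
\begin{description}
\item[(C1)] $\sum_{(c,i):\, c[i]=v} \lambda_{c,(i,a)} = 0$ for all $v \in V$ and $2 \le a \le k$;
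\item[(C2)] $g_c \ge 0$ for all $c$;
\item[(C3)] $|\lambda_{c,p}| \le B w_c$ for all $c$ and $p$.
\end{description}
It has {\em margin} $\delta$ if $g_c(s)+g_c(t) \ge \delta w_c$ for every term $c$ and every violating pair $\{s,t\}$ of $c$.
\end{defn}

By (C1) we have the usual reparametrization identity
\begin{equation}\label{eq:repar}
f(x) = \val(\lambda) + \sum_c g_c(x_c).
\end{equation}
Hence $\val(\lambda) \le \min f$. The certificate is {\em optimal} if equality holds.

We will describe the minimizers by a digraph on the nodes $\top$, $\bot$, and $(v,a)$ for $v \in V$ and $2 \le a \le k$.
A node set is {\em closed} if it contains $\top$, does not contain $\bot$, and is left by no arc.
An assignment $x$ corresponds to the set $X(x) := \{\top\} \cup \{(v,a) \mid x_v \ge a\}$.

\begin{thm}\label{thm:flow}
Let a rational $\delta \in (0,1]$ be given, and suppose that an optimal certificate with margin $\delta$ exists.
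Put $M := 10N^2k^{2r}mW/\delta$.
Then we can construct a digraph $H$ with $O(m)$ arcs whose closed sets are exactly the sets $X(x)$ for minimizers $x$ of $f$.
The algorithm has $O(\delta^{-2}\log^3 M)$ rounds.
Each round solves one minimum-cost circulation problem with $O(m)$ arcs and integer data of magnitude $M^{O(1)}$,
and spends $m\log^{O(1)}M$ further time.
\end{thm}

The optimal certificate is not part of the input.
One minimizer is given by the set of nodes reachable from $\top$ in $H$.

\subsection{The network of a certificate}\label{sec:2.2}
Fix a certificate $\lambda$.
A tuple $t$ {\em cuts} an ordered pair $(p,q)$ in $Q_c$ if $z_p(t)=1$ and $z_q(t)=0$.
Every tuple cuts $(\top,\bot)$. Define
\[
u_c(p,q) := \min\{g_c(t) \mid t \text{ cuts } (p,q)\}, \qquad
\kappa_c(t) := \frac{1}{N^2}\sum_{(p,q) \text{ cut by } t} u_c(p,q),
\]
where $\min\emptyset = \infty$. Clearly $\kappa_c \le g_c$.
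A margin gives a converse, although $g_c$ need not be submodular.

\begin{lem}\label{lem:cut}
If $\lambda$ has margin $\delta'$, then every term $c$ and tuple $t$ satisfy
\[
\min\{g_c(t),\ \delta' w_c\} \ \le\ N^2 \max_{(p,q) \text{ cut by } t} u_c(p,q) \ \le\ N^4 \kappa_c(t).
\]
\end{lem}
\begin{proof}
The second inequality is immediate.
Let $\xi$ be the maximum in the middle. We may assume that $N^2\xi < \delta' w_c$.
For each pair $(p,q)$ cut by $t$, choose a tuple $t^{pq}$ that cuts it and has $g_c(t^{pq}) \le \xi$.
Comparing the values of all $z_p$ gives
\[
t = \bigsqcup_{p:\, z_p(t)=1} \ \ \mathop{\mbox{\Large$\sqcap$}}_{q:\, z_q(t)=0} t^{pq}.
\]
Write the right-hand side as an expression in the binary operations $\sqcap$ and $\sqcup$. It has at most $N^2$ leaves.

We show by induction that $g_c \le j\xi$ at every subexpression with $j$ leaves.
Let such a subexpression combine $s$ and $s'$.
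By induction $g_c(s)+g_c(s') \le j\xi < \delta' w_c$, so the pair $\{s,s'\}$ is not violating.
Since $\lambda_c(s)+\lambda_c(s') = \lambda_c(s\sqcap s')+\lambda_c(s \sqcup s')$, we get
\[
g_c(s \sqcap s')+g_c(s \sqcup s') \le g_c(s)+g_c(s') \le j\xi .
\]
Both summands on the left are nonnegative, which completes the induction.
Hence $g_c(t) \le N^2\xi$.
\end{proof}

For $\sigma \in (0,1]$, let $S(\lambda)$ be the set of vectors $\Delta$ that satisfy (C1) and
\begin{equation}\label{eq:step}
\Delta_c(t) \le \kappa_c(t), \qquad |\lambda_{c,p}+\Delta_{c,p}/\sigma| \le Bw_c \qquad \text{for all } c,t,p.
\end{equation}
For $\Delta \in S(\lambda)$, the vector $\lambda+\Delta$ is again a certificate.
Indeed, (C2) follows from $\kappa_c \le g_c$, and (C3) holds because $\lambda+\Delta$ is a convex combination of $\lambda$ and $\lambda+\Delta/\sigma$.
Note also that $|\Delta_{c,p}| \le 2B\sigma w_c$.

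\begin{lem}\label{lem:network}
There is a network with $O(m)$ arcs, including one {\em link arc} for each coordinate $(c,p)$,
such that $S(\lambda)$ is the set of restrictions of its feasible circulations to the link arcs.
The zero circulation is feasible, and all bounds have magnitude $O(W)$.
\end{lem}
\begin{proof}
Take a root $o$, a node $(v,a)$ for each $v \in V$ and $2 \le a \le k$, and a copy of $Q_c$ for each term $c$, in which $\bot$ is identified with $o$.
Inside the copy of $Q_c$, each arc $(p,q)$ has lower bound $0$ and capacity $u_c(p,q)/N^2$.
The link arc of $(c,p)$ enters $p$.
It starts at $o$ if $p=\top$, and at $(c[i],a)$ if $p=(i,a)$.
Its flow $\Delta_{c,p}$ may be negative, and is bounded by the second condition in (\ref{eq:step}).
Conservation at the nodes $(v,a)$ is (C1).

It remains to decide when $Q_c$ carries a flow with net outflow $\Delta_{c,p}$ at each $p \in P_c$, the balance going to $\bot$.
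By Gale's theorem~\cite{Gale}, this holds if and only if the prescribed outflow of each subset of $Q_c$ is at most the capacity leaving it.
The arcs out of $\bot$, the arcs into $\top$, and the arcs from $(i,a+1)$ to $(i,a)$ have infinite capacity.
So a nonempty proper subset with finite leaving capacity has the form $\{p \mid z_p(t)=1\}$ for a tuple $t$.
For this subset the condition reads $\Delta_c(t) \le \kappa_c(t)$.

The flow inside $Q_c$ can be taken acyclic. Thus infinite capacities can be replaced by $2BNw_c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}\label{sec:2.3}
Put $\alpha := \lceil 8\delta^{-1}\ln M\rceil$ and $\sigma := 1/(300N^6\alpha^2)$.
We use the convex potential
\begin{align*}
\Phi(\lambda) &:= \min f - \val(\lambda) + \Psi(\lambda),\\
\Psi(\lambda) &:= \sum_c \ \sum_{\{s,t\} \text{ violating}} w_c \exp\left(\alpha\Big(\frac{\delta}{2} - \frac{g_c(s)+g_c(t)}{w_c}\Big)\right).
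\end{align*}
Its gradient does not involve the unknown constant $\min f$.
Every certificate has $0 \le \Psi \le \Phi$. We note three facts.
\begin{itemize}
\item[(i)] A certificate with $\Phi \le M$ has margin $\delta/4$. Indeed, each exponent is at most $\ln M \le \alpha\delta/8$.
\item[(ii)] An optimal certificate $\lambda^*$ with margin $\delta$ has $\Phi(\lambda^*) \le k^{2r}mW e^{-\alpha\delta/2} \le M^{-3}$.
\item[(iii)] Let $\lambda^0_{c,\top} := -2w_c$, with all other entries zero.
Then $g_c \ge w_c$, so $\lambda^0$ is a certificate and $\Phi(\lambda^0) \le 3mW + k^{2r}mW \le M$.
\end{itemize}

\begin{lem}\label{lem:progress}
Let $\lambda$ be a certificate with $\Phi(\lambda) \le M$.
Suppose that $\Delta$ minimizes $\langle \nabla\Phi(\lambda),\Delta\rangle$ over $S(\lambda)$ up to additive error $\sigma M^{-3}$. Then
\[
\Phi(\lambda+\Delta) \le (1-\sigma/2)\,\Phi(\lambda) + 2\sigma M^{-3}.
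\]
\end{lem}
\begin{proof}
We first show that $\sigma(\lambda^*-\lambda) \in S(\lambda)$.
Only the first condition in (\ref{eq:step}) needs an argument.
By (C3) we have $g_c \le (1+BN)w_c \le 4N^2w_c$.
Hence (i) and Lemma~\ref{lem:cut} give
\[
\kappa_c \ \ge\ \frac{\delta}{16N^6}\, g_c \ \ge\ \sigma g_c \ =\ \sigma(f_c-\lambda_c) \ \ge\ \sigma(\lambda^*_c-\lambda_c).
\]
By the convexity of $\Phi$ and (ii), it follows that
\[
\langle \nabla\Phi(\lambda),\Delta\rangle \ \le\ \sigma\big(\Phi(\lambda^*)-\Phi(\lambda)\big)+\sigma M^{-3} \ \le\ -\sigma\Phi(\lambda)+2\sigma M^{-3}.
\]

We next bound the second-order term.
Since $|\Delta_c(t)| \le 2BN\sigma w_c$, every exponent in $\Psi$ changes by at most $\beta := 12N^2\alpha\sigma$.
The choice of $\sigma$ gives $\beta^2 \le \sigma/2 \le 1$.
Using $e^y \le 1+y+y^2$ for $|y| \le 1$, we obtain
\[
\Phi(\lambda+\Delta) \le \Phi(\lambda)+\langle \nabla\Phi(\lambda),\Delta\rangle+\beta^2\Psi(\lambda).
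\]
The lemma follows from $\beta^2\Psi(\lambda) \le \sigma\Phi(\lambda)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Start from $\lambda^0$, and repeat the step of Lemma~\ref{lem:progress} for $\lceil 8\sigma^{-1}\ln M\rceil = O(\delta^{-2}\log^3M)$ rounds.
The bound $\Phi \le M$ is preserved, and at the end $\Phi \le M^{-3}+4M^{-3} \le 1/M$.

By Lemma~\ref{lem:network}, each step is a minimum-cost circulation problem. We make its data integral as follows.
Let $J$ be the number of arcs, and let $K = M^{O(1)}$ bound all arc bounds and costs.
Such a $K$ exists because the entries of $\nabla\Phi$ have magnitude at most $1+2\alpha M$.
We keep all entries of $\lambda$ in $\eta\mathbf{Z}$, where $1/\eta$ is an integer.
Round the arc bounds toward zero to $\eta\mathbf{Z}$, and approximate the costs within $\eta$ by elements of $\eta\mathbf{Z}$.
An optimal circulation of the unrounded problem is a sum of at most $J$ cycle flows that agree with it in sign on every arc.
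Rounding their amounts down to $\eta\mathbf{Z}$ gives a feasible circulation of the rounded problem, and changes the cost by at most $J^2K\eta$.
The approximation of the costs loses at most $2JK\eta$ more.
So $\eta = M^{-O(1)}$ achieves the required accuracy, and the rounded problem has an optimal solution with entries in $\eta\mathbf{Z}$.

Finally we construct $H$ from the last certificate.
Identify $(i,a) \in Q_c$ with the node $(c[i],a)$, and include the arc $(p,q)$ whenever $u_c(p,q) > 1/M$ for a term $c$.
All arcs from $(v,a+1)$ to $(v,a)$ are included. Hence every closed set has the form $X(x)$.

If $x$ is a minimizer, then (\ref{eq:repar}) gives $g_c(x_c) \le 1/M$ for all $c$. So no arc leaves $X(x)$.
Conversely, suppose that $X(x)$ is closed.
By (i) and Lemma~\ref{lem:cut},
\[
\min\{g_c(x_c),\ \delta w_c/4\} \le N^2/M < \delta w_c/4 .
\]
Thus $g_c(x_c) \le N^2/M$ for all $c$, and $f(x) \le \val(\lambda)+mN^2/M < \min f+1$.
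Since $f$ is integer-valued, $x$ is a minimizer.
\end{proof}

\section{Strict convexity}\label{sec:3}

In this section we give a sufficient condition for the hypothesis of Theorem~\ref{thm:flow}.
It is stated in Section~\ref{sec:3.1} and proved in Section~\ref{sec:3.2}.

\subsection{Midpoints}\label{sec:3.1}
A {\em midpoint} is a random binary operation $\phi$ on $D$. It acts on tuples componentwise.
A function $g$ is {\em convex} for $\phi$ if
\[
g(s)+g(t) \ge 2\,\E\, g(\phi(s,t)) \qquad \text{for all } s,t.
\]
In the usual terminology, the law of $\phi$ is a fractional polymorphism of $g$.

\begin{defn}
Let $D$ carry a linear order and a reflexive symmetric relation called {\em adjacency}.
Two tuples are adjacent if they are adjacent in every component.
The midpoint $\phi$ is {\em sorting} if, for all adjacent tuples $s,t$ of any length,
$\phi(s,t)$ is uniformly distributed on $\{s\sqcap t,\ s \sqcup t\}$.
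A unary function $h$ is {\em $\zeta$-strict} if
\[
h(a)+h(b) \ge 2\,\E\, h(\phi(a,b))+\zeta \qquad \text{for all nonadjacent } a,b \in D.
\]
\end{defn}

For a sorting midpoint, a violating pair of a convex function is never adjacent.
We consider instances of the form
\begin{equation}\label{eq:form}
f(x) = \sum_{v \in V} h_v(x_v)+\sum_{c \in C} f_c(x_c),
\end{equation}
where all terms are integer-valued, $f_c$ has scale $w_c$, and every variable occurs in some $f_c$.
The {\em degree} of $v$ is $d_v := \sum_{(c,i):\, c[i]=v} w_c$.
The term $h_v$ is given the scale $w_v := d_v+\max|h_v|$.

\begin{thm}\label{thm:strict}
Let $\phi$ be a sorting midpoint and $\delta \in (0,1]$.
Suppose that every $f_c$ is convex and every $h_v$ is $\delta d_v$-strict.
Then the instance {\rm (\ref{eq:form})} has an optimal certificate with margin $\delta/(2k^{2r})$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:strict}}\label{sec:3.2}
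A {\em fractional solution} $\mu$ consists of distributions $\mu_v$ on $D$ and $\mu_c$ on $D^{r_c}$
such that the $i$-th marginal of $\mu_c$ is $\mu_{c[i]}$.
Its cost is $f(\mu) := \sum_v h_v(\mu_v)+\sum_c f_c(\mu_c)$. Define
\[
\tau(\mu_v) := \max\{\min(\mu_v(a),\mu_v(b)) \mid a,b \text{ nonadjacent}\},
\]
with $\max\emptyset = 0$.
The following lemma says that a fractional solution pays linearly for mixing nonadjacent labels.

\begin{lem}\label{lem:sharp}
Every fractional solution satisfies $f(\mu) \ge \min f+\frac{\delta}{2}\sum_v d_v\tau(\mu_v)$.
\end{lem}
\begin{proof}
We first treat the case where the support $A_v$ of each $\mu_v$ is pairwise adjacent.
Then no pair in $\prod_i A_{c[i]}$ is violating for $c$.
Among the distributions with the marginals of $\mu_c$ that minimize the expectation of $f_c$,
take one that maximizes the expectation of $(\sum_i t_i)^2$.
Its support is a chain, since otherwise we could move mass from an incomparable pair $s,t$ to $s\sqcap t$ and $s \sqcup t$.
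A distribution on a chain is determined by its marginals.
So it is the law of $x_c(y)$, where $y$ is uniform in $(0,1)$ and $x_v(y)$ is the $y$-quantile of $\mu_v$.
Hence $f(\mu) \ge \E f(x(y)) \ge \min f$.

In general, put $\mu^0 := \mu$.
Obtain $\mu^{j+1}$ from $\mu^j$ by replacing each distribution with the law of $\phi(s,t)$,
where $s$ and $t$ are drawn from it, and $s,t,\phi$ are independent.
Then $\mu^{j+1}$ is a fractional solution, and $f_c(\mu_c^{j+1}) \le f_c(\mu_c^j)$ by convexity.
Let $p_v^j$ be the probability that two independent samples of $\mu_v^j$ are nonadjacent.
For adjacent $a,b$, the label $\phi(a,b)$ is uniform on $\{a,b\}$. Therefore
\[
h_v(\mu_v^j)-h_v(\mu_v^{j+1}) \ge \frac{\delta d_v}{2}\,p_v^j,
\qquad
|\mu_v^{j+1}(a)-\mu_v^j(a)| \le p_v^j \quad (a \in D).
\]
By the first inequality, $p_v := \sum_j p_v^j$ is finite. In particular $p_v^j \to 0$.

Let $\mu^\infty$ be the limit of a convergent subsequence.
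The support of each $\mu_v^\infty$ is pairwise adjacent, so the first case gives
\[
f(\mu) \ \ge\ f(\mu^\infty)+\frac{\delta}{2}\sum_v d_vp_v \ \ge\ \min f+\frac{\delta}{2}\sum_v d_vp_v .
\]
Of any two nonadjacent labels, one has mass zero in $\mu_v^\infty$.
By the second inequality, that label has mass at most $p_v$ in $\mu_v$. Hence $\tau(\mu_v) \le p_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Put $\delta' := \delta/(2k^{2r})$.
We dualize a relaxation that rewards mass on violating pairs.
Its variables are distributions $\mu_v$ on $D$, distributions $\nu_c$ on $D^{r_c}$,
and nonnegative weights $\pi_c$ on the violating pairs of $c$ with $\sum_t \pi_c(\{s,t\}) \le \nu_c(s)$ for all $s$.
Let $|\pi_c|$ be the total weight. The marginals need not agree, and we put
\[
e_{c,i,a} := z_{(i,a)}(\nu_c)-\mu_{c[i]}(\{a,\dots,k\}), \qquad e_c := \sum_{i,\,a \ge 2}|e_{c,i,a}|.
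\]
The objective is
\[
F := \sum_v h_v(\mu_v)+\sum_c\big(f_c(\nu_c)-\delta' w_c|\pi_c|+3w_ce_c\big).
\]

We claim that $F \ge \min f$.
The $i$-th marginal of $\nu_c$ is within total variation distance $\sum_a|e_{c,i,a}|$ of $\mu_{c[i]}$.
Correcting each component by an optimal coupling, we obtain a distribution $\mu_c$ with marginals $\mu_{c[i]}$, within distance $e_c$ of $\nu_c$.
Then $f_c(\nu_c) \ge f_c(\mu_c)-2w_ce_c$.
A violating pair $\{s,t\}$ is nonadjacent in some component, and so
\[
\pi_c(\{s,t\}) \le \min(\mu_c(s),\mu_c(t))+e_c \le \sum_i\tau(\mu_{c[i]})+e_c .
\]
There are at most $k^{2r}$ such pairs.
Thus $F \ge f(\mu)-\frac{\delta}{2}\sum_v d_v\tau(\mu_v)$, and the claim follows from Lemma~\ref{lem:sharp}.

Now write $3w_c|e_{c,i,a}|$ as the maximum of $-\lambda_{c,(i,a)}e_{c,i,a}$ over $|\lambda_{c,(i,a)}| \le 3w_c$.
By the minimax theorem, these multipliers can be fixed so that the minimum of the resulting linear function is still at least $\min f$.
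For the term $h_v$, put $\lambda_{v,(1,a)} := -\sum_{(c,i):\,c[i]=v}\lambda_{c,(i,a)}$, so that (C1) holds.
The minimum then splits into the sum of the numbers
\begin{align*}
\lambda_{v,\top} &:= \min_{b \in D}\Big(h_v(b)-\sum_a\lambda_{v,(1,a)}z_{(1,a)}(b)\Big),\\
\lambda_{c,\top} &:= \min_{\nu_c,\pi_c}\Big(f_c(\nu_c)-\sum_{i,a}\lambda_{c,(i,a)}z_{(i,a)}(\nu_c)-\delta'w_c|\pi_c|\Big).
\end{align*}
Hence $\val(\lambda) \ge \min f$.

Taking $\nu_c$ to be a point mass and $\pi_c=0$ gives (C2), which is clear for the terms $h_v$.
Taking $\nu_c$ uniform on a violating pair $\{s,t\}$, with weight $1/2$ on that pair, gives $g_c(s)+g_c(t) \ge \delta'w_c$.
Finally $|\lambda_{c,\top}| \le (2+3r(k-1))w_c$, $|\lambda_{v,(1,a)}| \le 3d_v$, and $|\lambda_{v,\top}| \le \max|h_v|+3(k-1)d_v$.
These bounds give (C3).
\end{proof}

\section{Dichotomy for almost all languages}\label{sec:4}

In this section $D$ has no given order.
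We state the main theorem in Section~\ref{sec:4.1} and prove it in Section~\ref{sec:4.2}.

\subsection{The main theorem}\label{sec:4.1}
Fix arities $r_1,\dots,r_q$ with $r_1 \ge 2$; languages of unary functions are trivial.
A language $\Gamma=(\gamma_1,\dots,\gamma_q)$ with $\gamma_j \colon D^{r_j} \to \mathbf{R}$ is a point of a Euclidean space $\mathcal{L}(D)$.
For rational $\Gamma$, the problem $\VCSP(\Gamma)$ is to minimize
\[
\sum_{c \in C} a_c\,\gamma_{j(c)}(x_c),
\]
where $|C|=m$ and the weights $a_c$ are positive integers at most $W$.

For nonempty $S \subseteq D$, let $\Gamma[S] \in \mathcal{L}(S)$ be the restriction of $\Gamma$.
Let $\mathcal{T}(S) \subseteq \mathcal{L}(S)$ be the set of languages whose functions are all convex for a common midpoint
that always satisfies $\phi(a,b)=\phi(b,a)$ and $\phi(a,a)=a$.
We use the following form of the known dichotomy, in which $\Gamma[S]$ is a core of $\Gamma$.

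\begin{thm}[\cite{TZ}]\label{thm:TZ}
For every rational language $\Gamma$, there is a nonempty $S \subseteq D$ with the following properties.
Every instance has an optimal assignment with values in $S$, and either $\VCSP(\Gamma)$ is NP-hard or $\Gamma[S] \in \mathcal{T}(S)$.
\end{thm}

Define a $D \times D$ matrix by $A(a,b) := \gamma_1(a,b,\dots,b)$.

\begin{defn}\label{def:exc}
A language $\Gamma$ is {\em exceptional} if one of the following conditions holds:
\begin{description}
\item[(E1)] $\Gamma[S]$ lies on the boundary of $\mathcal{T}(S)$ for some nonempty $S \subseteq D$;
\item[(E2)] some principal minor of $A$ is zero;
\item[(E3)] $A(a,b)+A(a',b') = A(a,b')+A(a',b)$ for some $a \ne a'$ and $b \ne b'$.
\end{description}
\end{defn}

\begin{thm}\label{thm:main}
\begin{itemize}
\item[{\rm (1)}] The exceptional languages form a closed semialgebraic subset of $\mathcal{L}(D)$ of positive codimension.
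In particular, this set is nowhere dense and has measure zero.
\item[{\rm (2)}] Let $\Gamma$ be rational and not exceptional.
Then $\VCSP(\Gamma)$ is NP-hard, or it is solved by $O(\log^3(2mW))$ minimum-cost circulation computations
on networks with $O(m)$ arcs and integer data of magnitude $(2mW)^{O(1)}$.
In the latter case it is solvable in deterministic time $m^{1+o(1)}\log^{O(1)}(2W)$.
\end{itemize}
\end{thm}

The constants depend on $\Gamma$ only.
The last bound uses the deterministic algorithm of~\cite{Brand},
which solves a minimum-cost flow problem with $m$ arcs and integer data at most $K$ in time $m^{1+o(1)}\log^{O(1)}K$.
With~\cite{Wice} in its place, the expected time is $m\log^{O(1)}(2mW)$.

The tractable side of Theorem~\ref{thm:main} is not confined to functions that are submodular on a chain.

\begin{ex}\label{ex:diamond}
Let $D$ be the diamond, the lattice of height two with three atoms.
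Let $\rho$ be its rank function and $d(x,y) := 2\rho(x \vee y)-\rho(x)-\rho(y)$ its distance, which is submodular on $D^2$.
Let $U$ be the indicator function of the atoms. For small $\varepsilon>0$, consider the language consisting of
\[
d(x,y)+\varepsilon(U(x)+U(y))-\varepsilon^2\rho(x)\rho(y)
\qquad \text{and} \qquad d(x,a)+\varepsilon U(x) \quad (a \in D).
\]
These functions satisfy the submodular inequality strictly on every incomparable pair.
The term of order $\varepsilon$ ensures this when some component is incomparable, and the term of order $\varepsilon^2$ does otherwise.
So all nearby languages are submodular on $D$, and almost all of them fall on the tractable side of Theorem~\ref{thm:main}.

No label can be discarded, since each is the unique minimizer of a unary function.
Nor is any of these languages submodular for a linear order.
If the atoms are ordered as $a<b<c$, then $\{(a,c),(b,b)\}$ is violating, because $d(a,c)+d(b,b)=2$ and $d(a,b)+d(b,c)=4$.
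\end{ex}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:4.2}
The set $\mathcal{T}(S)$ is defined by polynomial inequalities in the function values and in the probabilities of the finitely many binary operations.
It is semialgebraic by the Tarski--Seidenberg theorem, so its boundary is a closed semialgebraic set of positive codimension~\cite[Chapter~2]{BCR}.
The same holds for the preimage of this boundary under the linear surjection $\Gamma \mapsto \Gamma[S]$.
The entries of $A$ are distinct coordinates of $\mathcal{L}(D)$, so (E2) and (E3) define proper algebraic subsets. This proves (1).

For (2), suppose that $\VCSP(\Gamma)$ is not NP-hard.
Take $S$ from Theorem~\ref{thm:TZ}, and replace $D$ by $S$ and $\Gamma$ by $\Gamma[S]$. We may assume that $k=|D| \ge 2$.
Then $\Gamma$ lies in the interior of $\mathcal{T}(D)$, the matrix $A$ is nonsingular, and no equation of the form (E3) holds. Put
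\[
U(a) := \sum_{b \in D}A(a,b), \qquad \gamma_j'(t) := \gamma_j(t)-\varepsilon\sum_{i}U(t_i), \qquad A'(a,b) := \gamma_1'(a,b,\dots,b).
\]
Choose a rational $\varepsilon \in (0,1/k)$ so small that $(\gamma'_1,\dots,\gamma_q') \in \mathcal{T}(D)$ and $A'$ is nonsingular.
Let $\phi$ be a symmetric idempotent midpoint for which all $\gamma_j'$ are convex.
Call $a$ and $a'$ adjacent if $\phi(a,a')$ is uniformly distributed on $\{a,a'\}$.

\begin{lem}\label{lem:U}
The function $U$ is $\zeta$-strict for some $\zeta>0$.
\end{lem}
\begin{proof}
Let $a,a'$ be nonadjacent.
Let $y \in \mathbf{R}^D$ be the sum of the point masses at $a$ and $a'$ minus twice the law of $\phi(a,a')$.
Then $y \ne 0$, and its entries sum to zero.
Since $\phi$ is idempotent, each column $A'(\cdot,b)$ is convex. Hence $\langle y,A'(\cdot,b)\rangle \ge 0$ for all $b$.
As $A'$ is nonsingular, one of these inequalities is strict.
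The sum of the columns is $(1-k\varepsilon)U$ plus a constant. Therefore $\langle y,U\rangle>0$.
There are finitely many pairs, so the lemma follows.
\end{proof}

The next argument is related to the construction of tournaments for conservative languages in~\cite{KZ}.

\begin{lem}\label{lem:order}
There is a linear order on $D$ for which $\phi$ is sorting.
\end{lem}
\begin{proof}
If no two distinct labels are adjacent, any order works.
Otherwise fix adjacent labels $b \ne b'$.
The numbers $A(a,b)-A(a,b')$ for $a \in D$ are distinct, since (E3) fails. Order $D$ so that they increase.

Let $a<a'$ be adjacent. The matrices $A$ and $A'$ differ by a function of the row plus a function of the column. Hence
\[
\Sigma_1 := A'(a,b)+A'(a',b') \ <\ A'(a,b')+A'(a',b) =: \Sigma_2 .
\]
The random pair $(\phi(a,a'),\phi(b,b'))$ has uniform marginals on $\{a,a'\}$ and $\{b,b'\}$.
So, for some $p \in [0,1]$, it takes each of the values $(a,b)$ and $(a',b')$ with probability $p/2$, and each of the other two with probability $(1-p)/2$.
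The convexity of $\gamma_1'$ at $(a,b,\dots,b)$ and $(a',b',\dots,b')$ gives $\Sigma_1 \ge p\Sigma_1+(1-p)\Sigma_2$. Thus $p=1$.

Consequently, on the event $\phi(b,b')=b$, the operation $\phi$ almost surely returns the minimum of every adjacent pair.
On the complementary event it returns the maximum. Here we use that $\phi$ is symmetric and idempotent.
Both events have probability $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (2)}]
Put $n_v := \sum_{(c,i):\,c[i]=v}a_c$, and discard variables that do not occur. The objective function equals
\[
\sum_v \varepsilon n_vU(x_v)+\sum_c a_c\,\gamma'_{j(c)}(x_c).
\]
Multiply it by a positive integer $Q$ for which $Q\varepsilon U$ and all $Q\gamma_j'$ are integer-valued.
Let $R \ge 1$ be an integer bounding all $|Q\gamma_j'|$.
We obtain an instance of the form (\ref{eq:form}) with $w_c=Ra_c$ and $d_v=Rn_v$.
Its terms $f_c$ are convex, and $h_v$ is $(Q\varepsilon\zeta/R)d_v$-strict by Lemma~\ref{lem:U}.
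By Lemma~\ref{lem:order} and Theorem~\ref{thm:strict}, it has an optimal certificate whose margin is a positive constant depending only on $\Gamma$.
The instance has $O(m)$ terms, and all scales are $O(mW)$. Now Theorem~\ref{thm:flow} applies.
\end{proof}

The algorithm uses only the set $S$, the linear order, $\varepsilon$, and a bound on the margin. It does not use $\phi$.

\section{Application}\label{sec:5}

We now return to submodular functions and to the representation of their minimizers.

\subsection{Minimizer set of a strictly submodular function}
Let $L$ be a finite modular semilattice or a finite lattice.
A function $g$ on $L^r$ is {\em submodular} if
\begin{equation}\label{eq:sub}
g(x)+g(y) \ge g(x \wedge y)+\E\,g(\theta(x,y)) \qquad (x,y \in L^r),
\end{equation}
where $\theta$ is a random binary operation on $L$, applied componentwise.
For a lattice, $\theta$ is the join.
For a modular semilattice, it is the {\em fractional join} of Hirai~\cite{Hirai}, of which we need two properties:
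\begin{itemize}
\item $\theta(a,b)=a \vee b$ whenever the join exists;
\item $\theta(a,b)$ always has the form $a' \vee b'$ with $a \wedge b \le a' \le a$ and $a \wedge b \le b' \le b$.
\end{itemize}
Let $\phi$ be $\wedge$ or $\theta$, with probability $1/2$ each. Then submodularity is convexity for $\phi$.
Take comparability as adjacency, and order $L$ by any linear extension. By the first property, $\phi$ is sorting.

\begin{thm}\label{thm:semilattice}
Let $f$ be of the form {\rm (\ref{eq:form})} on $L^V$, with $m$ terms of scale at most $W$, and let a rational $\delta \in (0,1]$ be given.
Suppose that every $f_c$ is submodular and every $h_v$ is $\delta d_v$-strict.
Then a minimizer of $f$ and the PPIP of its minimizer set are computed in deterministic time $\delta^{-2}m^{1+o(1)}\log^{O(1)}(2W/\delta)$.
The PPIP is a poset without inconsistent pairs or collinear triples, and it is returned as an acyclic digraph with $O(m)$ arcs.
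\end{thm}
\begin{proof}
Theorems~\ref{thm:strict} and~\ref{thm:flow} give the digraph $H$ within the stated time.
Any two minimizers $x,y$ are comparable in each component, since otherwise strictness would give $\E f(\phi(x,y))<\min f$.
So $x \wedge y=x \sqcap y$ and $x \vee y=x \sqcup y$.
Thus $x \mapsto X(x)$ is an isomorphism from the minimizer set onto the distributive lattice of closed sets of $H$.
The PPIP of a distributive lattice is its poset of $\vee$-irreducible elements, with no further relations.
As in~\cite{PQ}, we obtain it by deleting the nodes that are reachable from $\top$ or can reach $\bot$, and contracting the remaining strong components.
\end{proof}

Call $g$ {\em strictly submodular} if it is submodular and (\ref{eq:sub}) is strict whenever $x$ and $y$ are incomparable in some component.

\begin{cor}
Let $\Gamma$ be a finite list of rational strictly submodular functions on $L$.
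Then $\VCSP(\Gamma)$ is solved, and the PPIP of its minimizer set is computed, in deterministic time $m^{1+o(1)}\log^{O(1)}(2W)$.
Moreover, every submodular function on $L^r$ is a limit of strictly submodular ones.
\end{cor}
\begin{proof}
We first find a $1$-strict integer function $U$.
Let $\rho(a)$ be the length of a longest chain ending at $a$, and let $\ell := \max\rho$.
For a lattice, take $U := -3^{\rho}$.
For a modular semilattice, take $U := (2\ell^2+1)\rho-\rho^2$, and let $a,b$ be incomparable.
If $a \vee b$ exists, then $\rho$ satisfies (\ref{eq:sub}) with equality, and $-\rho^2$ has slack
\[
2\big(\rho(a)-\rho(a \wedge b)\big)\big(\rho(b)-\rho(a \wedge b)\big) \ge 2 .
\]
Otherwise the second property of $\theta$ gives $\rho(\theta(a,b)) \le \rho(a)+\rho(b)-\rho(a \wedge b)-1$.
Then $\rho$ has slack at least $1$, and $-\rho^2$ has slack at least $-2\ell^2$.

Adding $\varepsilon\sum_iU(x_i)$ with $\varepsilon>0$ makes any submodular function strictly submodular. This proves the last assertion.
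Conversely, the function $\sum_iU(x_i)$ has slack zero on pairs that are comparable in every component.
So subtracting $\varepsilon\sum_iU(x_i)$ from the members of $\Gamma$ keeps them submodular, for a small rational $\varepsilon>0$.
Collect the subtracted parts into the terms $h_v$, as in Section~\ref{sec:4.2}, and apply Theorem~\ref{thm:semilattice}.
\end{proof}

\subsection{Exceptional languages}\label{sec:limits}
The exceptional set is small, but it contains languages of real interest.
The distance function $d$ of Example~\ref{ex:diamond} satisfies (\ref{eq:sub}) with equality at $(a,a)$ and $(b,b)$ for distinct atoms $a,b$,
and it also satisfies an equation of the form (E3).
Hence minimum $0$-extension on the diamond is covered by our results only after strictly submodular unary costs are added.
The same limitation applies to the maximum vanishing subspace problem for partitioned matrices considered in~\cite{HN}.
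We do not know whether Theorem~\ref{thm:main}~(2) holds for every language.

\begin{thebibliography}{99}
\bibitem{Axiotis} K. Axiotis, A. Karczmarz, A. Mukherjee, P. Sankowski, and A. Vladu, Decomposable submodular function minimization via maximum flow, {\em ICML} 2021.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.
\bibitem{Brand} J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, and A. Sidford, A deterministic almost-linear time algorithm for minimum-cost flow, {\em FOCS} 2023.
\bibitem{Chen} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva, Maximum flow and minimum-cost flow in almost-linear time, {\em FOCS} 2022.
\bibitem{CLS} M. B. Cohen, Y. T. Lee, and Z. Song, Solving linear programs in the current matrix multiplication time, {\em J. ACM} 68 (2021).
\bibitem{Devanur} N. R. Devanur, S. Dughmi, R. Schwartz, A. Sharma, and M. Singh, On the approximation of submodular functions, arXiv:1304.4948.
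\bibitem{Gale} D. Gale, A theorem on flows in networks, {\em Pacific J. Math.} 7 (1957).
\bibitem{Hirai} H. Hirai, Discrete convexity and polynomial solvability in minimum 0-extension problems, {\em Math. Program.} 155 (2016).
\bibitem{HN} H. Hirai and S. Nakashima, A compact representation for modular semilattices and its applications, arXiv:1705.05781.
\bibitem{Ishikawa} H. Ishikawa, Exact optimization for Markov random fields with convex priors, {\em IEEE Trans. Pattern Anal. Mach. Intell.} 25 (2003).
\bibitem{IWY} Y. Iwata, M. Wahlstr\"om, and Y. Yoshida, Half-integrality, LP-branching, and FPT algorithms, {\em SIAM J. Comput.} 45 (2016).
\bibitem{KTZ} V. Kolmogorov, J. Thapper, and S. \v{Z}ivn\'y, The power of linear programming for general-valued CSPs, {\em SIAM J. Comput.} 44 (2015).
\bibitem{KZ} V. Kolmogorov and S. \v{Z}ivn\'y, The complexity of conservative valued CSPs, {\em J. ACM} 60 (2013).
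\bibitem{PQ} J.-C. Picard and M. Queyranne, On the structure of all minimum cuts in a network and applications, {\em Math. Program. Study} 13 (1980).
\bibitem{PST} S. A. Plotkin, D. B. Shmoys, and \'E. Tardos, Fast approximation algorithms for fractional packing and covering problems, {\em Math. Oper. Res.} 20 (1995).
\bibitem{SF} D. Schlesinger and B. Flach, Transforming an arbitrary minsum problem into a binary one, Technical report, TU Dresden, 2006.
\bibitem{TZ} J. Thapper and S. \v{Z}ivn\'y, The complexity of finite-valued CSPs, {\em J. ACM} 63 (2016).
\bibitem{Wice} A. Wice, Maximum flow and minimum-cost flow in near-linear time, arXiv:2612.21496.
\bibitem{ZCJ} S. \v{Z}ivn\'y, D. A. Cohen, and P. G. Jeavons, The expressive power of binary submodular functions, {\em Discrete Appl. Math.} 157 (2009).
\end{thebibliography}

\end{document}
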